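# Minimal growth rates of hyperbolic Coxeter groups beyond dimension nine

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the hyperbolic Coxeter group of finite covolume and minimal growth rate in each of the dimensions 10, 11, 12, 13 and 17, and prove that it is unique. More precisely, in all dimensions $n\ge10$ together, exactly seven finite-volume Coxeter polyhedra have growth rate at most $5/3$.

## 1. Introduction

Let $P\subset\mathbb H^n$ be a Coxeter polyhedron of finite volume. We write $\tau(P)$ for the growth rate of its reflection group with respect to the reflections in the facets.

**Known results.** The non-compact polyhedron of minimal growth rate was found by Floyd [Fl] for $n=2$, by Kellerhals [K] for $n=3$, and by Bredon [B] for $4\le n\le9$. It is always a simplex. The compact problem was solved for $n=2$ by Hironaka [Hi], for $n=3$ by Kellerhals and Kolpakov [KK], and for $n=4,5$ by Bredon and Kellerhals [BK].

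There are no finite-volume Coxeter simplices for $n\ge10$, and to my knowledge the minimum was not known in any such dimension. Terragni [Te] proved that $\tau(P)\ge1.138\ldots$ in all dimensions. The argument of [B, §3.1] gives $\tau(P)\ge1.4655\ldots$ when $n\ge4$ and $P$ has two disjoint facets.

**New results.** Let $\sigma$ be a connected affine diagram with a marked node $p$. Let $\Pi(\sigma)$ be the diagram obtained from $\widetilde E_8\sqcup\sigma$ by joining a new node $x$ to $p$ and to the end of the long arm of $\widetilde E_8$:

```
        o
        |
o---o---o---o---o---o---o---o---x---p ... (rest of σ)
```

We use the following seven cases.

| $n$ | $\sigma$ | marked node $p$ | name |
|---|---|---|---|
| 10 | $\widetilde A_1$ | either node | $P_{10}$ |
| 11 | $\widetilde G_2$ | first node of $[3,6]$ | $P_{11}$ |
| 12 | $\widetilde B_3$ | a leaf on an edge of label 3 | $P_{12}$ |
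| 13 | $\widetilde F_4$ | first node of $[3,3,4,3]$ | $P_{13}$ |
| 13 | $\widetilde B_4$ | a leaf on an edge of label 3 | $P_{13}'$ |
| 13 | $\widetilde D_4$ | a leaf | $P_{13}''$ |
| 17 | $\widetilde E_8$ | end of the long arm | $P_{17}$ |

Each is the diagram of a non-compact finite-volume pyramid in $\mathbb H^n$ over a product of two simplices. These pyramids occur in Tumarkin's classification [Tu, Lemma 4 and Theorem 2].

**Theorem A.** *Let $n\in\{10,11,12,13,17\}$. Among all finite-volume Coxeter polyhedra in $\mathbb H^n$, compact or not, $P_n$ has minimal growth rate. It is the unique minimiser up to isometry.*

**Theorem B.** *The seven pyramids above have growth rate less than $5/3$. Every other finite-volume Coxeter polyhedron of dimension $n\ge10$ has growth rate greater than $5/3$.*

In particular, $\tau(P)>5/3$ whenever $n\in\{14,15,16\}$ or $n\ge18$. We do not determine the minimum in those dimensions.

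To compare the three pyramids in dimension 13, we prove that passing to a proper reflection subgroup of finite index strictly increases the growth rate (Proposition 5.1).

The use of Terragni's monotonicity theorem together with the Felikson–Tumarkin theorem comes from [BK, B]. The main new step is to show that $\tau(P)\le5/3$ forces the diagram of $P$ to be a tree.

No computer enumeration is used. The decimals in the proofs are values of explicit rational expressions at $3/5$, given to within one unit in the last place.

## 2. Tools

### Growth series

Subdiagrams are always induced. For a subdiagram $C$ of a Coxeter diagram $\Lambda$, let $C^\perp$ consist of the nodes that are neither in $C$ nor adjacent to it.

Let $W_\Lambda(q)$ be the growth series. Its radius of convergence is $1/\tau(\Lambda)$. Put $[k]=1+q+\dots+q^{k-1}$. For a spherical diagram $T$ with exponents $m_i$, we have $W_T=\prod[m_i+1]$, and we set
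$$w(T)=\prod_i\frac{q^{m_i}}{[m_i+1]}.$$
Steinberg's formula (see [D, Ch. 17]) states that
$$\Phi(\Lambda):=\frac1{W_\Lambda(q)}=\sum_{T\subseteq\Lambda\text{ spherical}}(-1)^{|T|}w(T).$$
Both $w$ and $\Phi$ are multiplicative over components. Grouping the terms by the component containing a node $v$ gives
$$\Phi(\Lambda)=\Phi(\Lambda-v)+\sum_{C\ni v}(-1)^{|C|}w(C)\Phi(C^\perp).\tag{1}$$
Similarly, for adjacent nodes $v,v'$,
$$\Phi(\Lambda)=\Phi(\Lambda-v)+\Phi(\Lambda-v')-\Phi(\Lambda-v-v')+\sum_{C\ni v,v'}(-1)^{|C|}w(C)\Phi(C^\perp).\tag{2}$$
In both sums $C$ runs over connected spherical subdiagrams.

Write $\Lambda\preceq\Lambda'$ if $\Lambda$ is obtained from $\Lambda'$ by deleting nodes, deleting edges and lowering labels. Terragni [Te, Theorem A] proved that then $W_\Lambda\le W_{\Lambda'}$ coefficientwise. In particular $\tau(\Lambda)\le\tau(\Lambda')$.

Throughout,
$$t=3/5,\qquad u=1/(1-t)=5/2,$$
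and $[k]$, $w$, $\Phi$ are evaluated at $q=t$ unless stated otherwise. The series $W_\Lambda$ is rational with non-negative coefficients, so its radius of convergence, if finite, is a pole. Hence:

* if $\Phi(\Lambda)<0$, then $\tau(\Lambda)>5/3$;
* if the series $W_\Lambda$ converges at $t$, then $\tau(\Lambda)<5/3$.

We abbreviate
$$f_k=\Phi(A_k),\qquad \alpha_k=w(A_k),\qquad \beta_k=w(B_k),\qquad \delta_k=w(D_k),$$
with $f_{-1}=f_0=\alpha_0=1$ and $\delta_3=\alpha_3$. We have $\alpha_1=3/8$ and

* $f_1,\dots,f_7=0.625,\ 0.318878,\ 0.146543,\ 0.063560,\ 0.026668,\ 0.010974,\ 0.004465$;
* $\Phi(D_4),\Phi(D_5),\Phi(D_6),\Phi(E_6)=0.055383,\ 0.021265,\ 0.008279,\ 0.007495$;
* $\beta_2,\beta_3,\beta_4=0.0372243,\ 0.0012145,\ 0.0000138$;
* $\beta_k<10^{-7}$ for $k\ge5$, and $w(F_4)<2.1\cdot10^{-7}$.

### Polyhedra

Let $\Sigma$ be the diagram of a finite-volume Coxeter polyhedron $P\subset\mathbb H^n$. An edge labelled $\infty$ represents parallel or ultraparallel facets. Only in the parallel case do we count it as an affine subdiagram $\widetilde A_1$. The rank of an affine diagram is its number of nodes minus its number of components.

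Facts (G1) and (G2) below are standard [V].

**(G1)** $\Sigma$ is connected and has at least $n+1$ nodes. Its spherical subdiagrams with $k$ nodes correspond to the faces of codimension $k$ in $\mathbb H^n$. Each edge of $P$ joins two vertices, ordinary or ideal.

**(G2)** Ideal vertices correspond to affine subdiagrams of rank $n-1$, which we call *cusps*. Every connected affine subdiagram is a component of a unique cusp. Every node outside a cusp is adjacent to each component of that cusp.

For the last assertion, note that a positive combination of the normals in any one component represents the ideal vertex. A facet that misses this vertex therefore cannot be orthogonal to all those normals.

**(G3)** (Felikson–Tumarkin [FT, Theorems A and B].) If $P$ is compact and $n>4$, or if $P$ is simple and $n>9$, then $\Sigma$ has an edge labelled $\infty$.

Here $P$ is simple if and only if all its cusps are connected.

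## 3. Diagrams of growth rate greater than 5/3

In the following definitions, unspecified labels are 3.

* $Z_g$ is the cycle $z_1,\dots,z_g$ with label 4 on the edge $z_gz_1$.
* $Z_{g,i}$ is $Z_g$ with a leaf attached at $z_i$.
* $Q_g$ is a cycle of length $g$ with a path of three further nodes attached by one end.
* $Y$ is $A_7$ with a leaf attached to its middle node by an edge of label 4.
* $L_1$ is the path on 12 nodes with labels $3,\dots,3,4,4$.
* $L_2$ is $A_3$ with two leaves attached to one end node, both by edges of label 4.

**Lemma 3.1.** *The following diagrams have $\Phi<0$, and hence growth rate greater than $5/3$:*

1. *$Z_{g,i}$ for $3\le g\le6$ and all $i$;*
2. *$Z_g$ for $g\ge7$;*
3. *$Q_g$ for $g\ge3$;*
4. *$Y$, $L_1$ and $L_2$.*

**Proof.** *Part 1.* By symmetry assume $i\le\lceil g/2\rceil$. Apply (2) to $z_1,z_g$ in $\Lambda=Z_{g,i}$. The table lists all terms except those with $|C|\ge4$, and gives their total.

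| $g,i$ | $\Lambda-z_1$ | $\Lambda-z_g$ | $\Lambda-z_1-z_g$ | factor of $\beta_2$ | factor of $-\beta_3$ | total |
|---|---|---|---|---|---|---|
| 3,1 | $A_2A_1$ | $A_3$ | $A_1A_1$ | $1$ | $1$ | −0.00877 |
| 3,2 | $A_3$ | $A_3$ | $A_2$ | $f_1$ | $0$ | −0.00253 |
| 4,1 | $A_3A_1$ | $A_4$ | $A_2A_1$ | $1$ | $3$ | −0.01057 |
| 4,2 | $A_4$ | $D_4$ | $A_3$ | $f_1$ | $1+f_1$ | −0.00631 |
| 5,1 | $A_4A_1$ | $A_5$ | $A_3A_1$ | $f_1$ | $2+f_1$ | −0.00512 |
| 5,2 | $A_5$ | $D_5$ | $A_4$ | $f_1^2$ | $1+f_1$ | −0.00306 |
| 5,3 | $D_5$ | $D_5$ | $D_4$ | $f_2$ | $2f_1$ | −0.00250 |
| 6,1 | $A_5A_1$ | $A_6$ | $A_4A_1$ | $f_2$ | $2f_1+f_2$ | −0.00212 |
| 6,2 | $A_6$ | $D_6$ | $A_5$ | $f_1f_2$ | $f_1+f_1^2$ | −0.00123 |
| 6,3 | $D_6$ | $E_6$ | $D_5$ | $f_3$ | $f_1^2+f_2$ | −0.00090 |

In each omitted term $C^\perp$ is spherical, so $0<\Phi(C^\perp)\le1$. The positive omitted terms come from at most three copies of $B_4$, two of $F_4$ and one of $B_6$. They sum to less than $0.00005$, so $\Phi(\Lambda)<0$.

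*Part 2.* Put $\varepsilon=t^g<0.028$. Formula (2) gives
$$\frac{\Phi(Z_g)}{f_{g-2}}=\frac2{[g]}-1+[g-1][g-2]\bigl(\beta_2-2\beta_3[g-3]\bigr)+\eta,$$
where the terms with $|C|\ge4$ contribute
$$\eta\le u^4w(F_4)+2\sum_{k\ge4\text{ even}}u^k\beta_k<0.0011.$$
We have $2/[g]=0.8/(1-\varepsilon)\le0.8+0.824\,\varepsilon$. The term involving $\beta_2,\beta_3$ is at most
$$0.1947\left(1-\tfrac53\varepsilon\right)\left(1-\tfrac{25}9\varepsilon\right)(1+0.903\,\varepsilon)\le0.1947\,(1-3.52\,\varepsilon).$$
Hence $\Phi(Z_g)/f_{g-2}\le-0.0042+0.139\,\varepsilon<0$.

*Part 3.* Let $T_{ijk}$ be the tree consisting of a centre and three arms of $i,j,k$ nodes. Put $w(T_{ijk})=0$ if it is not spherical. Formula (1) at the trivalent node gives
$$\Phi(Q_g)=f_3f_{g-1}+\sum_{i\le3,\ j+k\le g-2}(-1)^{1+i+j+k}w(T_{ijk})\,f_{2-i}\,f_{g-3-j-k}.$$
Equivalently,
$$\frac{\Phi(Q_g)}{u^2f_3f_{g-1}}=0.16+\sum_{r\ge0}c_r\gamma_r,\qquad c_r=u^r\sum_{i=0}^3\sum_{j+k=r}(-1)^{1+i+r}w(T_{ijk})\frac{f_{2-i}}{f_3}.$$
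Here $\gamma_r=\prod_{l=0}^{r+1}(1-t^{g-l})$ for $r\le g-2$, and $\gamma_r=0$ otherwise. The $c_r$ do not depend on $g$, and
$$c_0,\dots,c_4=-0.566273,\ \ 0.616273,\ \ -0.256334,\ \ 0.050544,\ \ -0.005250.$$
Comparing exponents shows that $w(T_{ijk})\le\alpha_{1+i+j+k}$. For $r\ge5$ this gives $|c_r|\le0.9\,(r+1)u^{r+1}\alpha_{r+1}$, and so $\sum_{r\ge5}|c_r|<0.00033$.

It therefore suffices to show that $S_g:=\sum_{r\le4}c_r\gamma_r<-0.16033$. For small $g$ the values are:

| $g$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|
| $-S_g$ | 0.16044 | 0.16206 | 0.16182 | 0.16145 | 0.16123 | 0.16112 | 0.16108 |

For $g\ge10$ put $\varepsilon=t^g<0.00605$. For numbers $y_l\in[0,1]$ we have
$$1-\sum y_l\le\prod(1-y_l)\le1-\sum y_l+\sum_{l<l'}y_ly_{l'}.$$
Use the lower bound for $\gamma_0,\gamma_2,\gamma_4$ and the upper bound for $\gamma_1,\gamma_3$. This gives
$$S_g\le-0.16104+0.01\,\varepsilon+11.3\,\varepsilon^2<-0.1605.$$

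*Part 4.* Formula (1) gives
$$\begin{aligned}
\Phi(Y)&=f_7-\alpha_1f_3^2+\beta_2f_2^2-2f_2(\beta_3f_1-\beta_4+\beta_5)=-0.00028,\\
\Phi(L_1)&=\Phi(B_{11})-\alpha_1f_{10}+\beta_2f_9=-0.00406\,f_{10},\\
\Phi(L_2)&=f_1^2f_2+f_3-f_2+2(\beta_2f_1-\beta_3+\beta_4)=-0.00364.\qquad\square
\end{aligned}$$

## 4. Polyhedra of growth rate at most 5/3

**Proposition 4.1.** *Let $P\subset\mathbb H^n$ be a finite-volume Coxeter polyhedron with $n\ge10$ and $\tau(P)\le5/3$. Then $P$ is one of the seven pyramids.*

**Proof.** Let $\Sigma$ be the diagram of $P$. It is connected and has at least 11 nodes. By monotonicity, no diagram of Lemma 3.1 is $\preceq\Sigma$.

### Step 1. The diagram is a tree

Suppose that a cycle of length $g$ in $\Sigma$ contains a label at least 4, possibly $\infty$. If $g\ge7$, then $Z_g\preceq\Sigma$. If $g\le6$, some further node is adjacent to the cycle, so $Z_{g,i}\preceq\Sigma$ for some $i$. Both are impossible. Thus all labels on cycles are 3.

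Suppose now that $\Sigma$ has a cycle, and let $Z$ be a shortest one, of length $g$. It is a subdiagram of type $\widetilde A_{g-1}$, hence a component of a cusp.

If this cusp has another component $\sigma$, take a node $x$ outside the cusp. By (G2), $x$ is adjacent to $Z$ and to some $p\in\sigma$. Then $Z$, $x$, $p$ and a neighbour of $p$ in $\sigma$ show that $Q_g\preceq\Sigma$, which is impossible.

So $Z$ is a cusp, $g=n$, and every other node is adjacent to $Z$. An outside node with two neighbours on $Z$, or two adjacent outside nodes, would give a cycle of length at most $n/2+3<n$. Hence all nodes outside $Z$ are leaves. Their edges have label 3, since otherwise $Y\preceq\Sigma$.

Index the nodes $z_i$ of $Z$ modulo $n$, with a leaf $x$ attached at $z_0$. The subdiagrams
$$\sigma=\{x,z_{-3},\dots,z_3\},\qquad\{x,z_{-2},\dots,z_5\},\qquad\{x,z_{-5},\dots,z_2\}$$
have types $\widetilde E_7,\widetilde E_8,\widetilde E_8$. Their ranks are less than $n-1$, so each is a component of a disconnected cusp.

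By (G2), a disconnected cusp contains every leaf of $\Sigma$. It also contains the neighbour of that leaf, because affine components have at least two nodes. Applying this to the three cusps shows that every leaf other than $x$ is attached at some $z_i$ with $7\le i\le n-7$.

By (G2), the cusp containing $\sigma$ is $\sigma\sqcup\sigma^\perp$. Here $\sigma^\perp$ consists of the path $z_5,\dots,z_{n-5}$ and all leaves other than $x$. It is thus a connected affine diagram of rank $n-8$, and has $n-7$ nodes. The path has $n-9$ nodes, so exactly two leaves are attached to it, both at interior nodes.

Consequently $\sigma^\perp$ has two nodes of degree 3 or one of degree 4, so it is of type $\widetilde D$. But its end node $z_5$ is adjacent to $z_6$, which has degree 2. This does not happen in type $\widetilde D$. The contradiction shows that $\Sigma$ is a tree.

### Step 2. Edges labelled ∞

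*Claim. Let $ab$ be an edge labelled $\infty$. After possibly exchanging $a$ and $b$, the node $b$ is a leaf and $a$ has exactly one other neighbour $c$. The edge $ac$ has label 3, and $c$ has degree 2. The facets $a,b$ are parallel.*

Removing the edge $ab$ leaves two trees $T_a\ni a$ and $T_b\ni b$. Assume $|T_a|\ge|T_b|$. Put $X_a=W_{T_a}/W_{T_a-a}$, and define $X_b$ similarly. The series $X_a$ counts by length the elements of the Coxeter group of $T_a$ that have no right descent other than $a$.

For $0<q<t$ all these series converge, and (2) gives
$$0<\frac{\Phi(\Sigma)}{\Phi(\Sigma-a-b)}=\frac1{X_a(q)}+\frac1{X_b(q)}-1.$$
Letting $q\to t$, we obtain
$$(X_a(t)-1)(X_b(t)-1)\le1.\tag{3}$$

Order the nodes of $T_a$ as $s_1=a,s_2,\dots$ so that each one after the first is adjacent to an earlier one. The element $s_j\cdots s_1$ has length $j$, and its only right descent is $a$. Thus $X_a\ge[\,|T_a|+1\,]$ coefficientwise, and likewise for $b$.

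Since $|T_a|\ge6$ and $([7]-1)([3]-1)>1$, inequality (3) forces $T_b=\{b\}$. It follows that $X_a(t)\le8/3$ and $|T_a|\ge10$. As $[11]+t^3>2.7$, the coefficients of $q^2$ and $q^3$ in $X_a$ both equal 1.

Each neighbour $c$ of $a$ in $T_a$ contributes the element $ca$ of length 2, so $c$ is unique. Each neighbour $s\ne a$ of $c$ contributes the element $sca$ of length 3, and there is at least one such $s$. A label at least 4 on $ac$ would also contribute $aca$. Hence $c$ has degree 2 and $ac$ has label 3.

It remains to exclude that $a,b$ are ultraparallel. Suppose they are. The facet $b$ is orthogonal to all facets that it meets, so it is a Coxeter $(n-1)$-polyhedron with diagram $\Sigma-a-b$. A cusp containing $b$ would have to contain $a$, which is impossible. So this facet is compact, and by (G3) it has an ultraparallel pair of facets $a',b'$.

The normals of each of the two ultraparallel pairs span a Lorentzian plane. Two such planes cannot be orthogonal in $\mathbb R^{n,1}$. Therefore $c\in\{a',b'\}$, say $c=a'$. Since $c$ is not a leaf, the part of the claim already proved shows that $b'$ is a leaf. Then $\Sigma$ is the path $b,a,c,b'$, contradicting $|\Sigma|\ge11$. This proves the claim.

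### Step 3. The polyhedron is a pyramid

There is a disconnected cusp $\sigma_1\sqcup\dots\sqcup\sigma_k$. If $\Sigma$ has no label $\infty$, this follows from (G3). Otherwise it follows from Step 2 and (G2).

By (G2), two nodes outside this cusp would create a cycle. So there is exactly one outside node $x$. It is joined to each $\sigma_i$ at exactly one node $p_i$.

We now argue as in [Tu, Lemma 4]. Choose any leaf $v_i\ne p_i$ of each tree $\sigma_i$, and put $\Sigma'=\Sigma-\{v_1,\dots,v_k\}$. This is a tree with $n$ nodes.

The diagram $\Sigma'-x$ is spherical. It defines an edge of $P$ issuing from our ideal vertex. The diagram of the other end of this edge strictly contains $\Sigma'-x$. It contains no $v_i$, since otherwise it would contain $\sigma_i$ and be the original cusp. So it equals $\Sigma'$, and $\Sigma'$ is spherical or affine. Since $n\ge10$,
$$\Sigma'\in\{A_n,\ B_n,\ D_n,\ \widetilde B_{n-1},\ \widetilde C_{n-1},\ \widetilde D_{n-1}\}.\tag{4}$$

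If some $\sigma_i$ is $\widetilde A_1$, then Step 2 shows that $k=2$ and that $xp_i$ has label 3. Otherwise all branches of $\Sigma'$ at $x$ have at least two nodes. In the diagrams (4), every node of degree at least 3 is adjacent to a leaf, so again $k=2$.

### Step 4. Identifying the pyramid

Call a rooted diagram *straight* if it is one of the following:

* $A_r$ rooted at an end;
* $B_r$ rooted at the end away from the label 4, where either node is allowed for $r=2$;
* $D_r$ rooted at the end of its long arm, where any leaf is allowed for $r=4$, and $D_3$ means $A_3$ rooted at its middle node.

Let $(\sigma,p)$ be one of the pairs $(\sigma_i,p_i)$, of rank $r\ge2$. By (4), the edge $xp$ has label 3, and $(\sigma-v,p)$ is straight for **every** leaf $v\ne p$ of $\sigma$. We go through the affine trees.

* **Exceptional types.** Deleting an extending node leaves $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$, none of which is straight. So $p$ must be the only extending node. This excludes $\widetilde E_6$ and $\widetilde E_7$. It determines $p$ in $\widetilde G_2$, $\widetilde F_4$ and $\widetilde E_8$.
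* **$\widetilde B_r$, $r\ge3$.** Deleting a leaf of the fork different from $p$ forces $p$ to be the other leaf of the fork. Deleting the leaf on the edge of label 4 then forces $r\le4$.
* **$\widetilde C_r$.** If $r\ge3$, deleting an end $v\ne p$ forces $p$ to be adjacent to $v$. The same then applies to the other end, which is impossible. So $r=2$.
* **$\widetilde D_r$.** If $r\ge5$, deleting a leaf $v\ne p$ forces $p$ to be the other leaf of the same fork. This cannot hold for all choices of $v$. So $r=4$, and $p$ is a leaf.

Thus each $\sigma_i$ is $\widetilde E_8$ or has rank at most 4. The two ranks sum to $n-1\ge9$, so one component is $\widetilde E_8$. Hence $\Sigma=\Pi(\sigma)$, where either $(\sigma,p)$ is in the table of Section 1 or $\sigma=\widetilde C_2$.

In the last case, $L_1\preceq\Sigma$ if $p$ is an end node, and $L_2\preceq\Sigma$ if $p$ is the middle node. Both are excluded.

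Finally, $P$ has no ultraparallel facets. So $\Sigma$ determines the Gram matrix, and hence determines $P$ up to isometry. $\square$

## 5. Reflection subgroups of finite index

**Proposition 5.1.** *Let $P\subset P'$ be finite-volume Coxeter polyhedra in $\mathbb H^n$, $n\ge2$, with reflection groups $W$ and $W'$. If $W'$ is a proper subgroup of $W$, then $\tau(P)<\tau(P')$.*

**Proof.** Let $S$ be the standard generating set of $W$ and $\ell$ its length function. Let $R<1$ and $R'$ be the radii of convergence of the growth series $W(q)$ and $W'(q)$.

*First, for $T\subsetneq S$, the series $W_T(q)$ has radius of convergence greater than $R$.* We use the standard free-product argument, compare [DOP].

A proper standard parabolic subgroup of an infinite irreducible Coxeter group has infinite index [De]. So the chamber of $W_T$ has infinite volume. Being finite-sided, it contains a half-space in its interior. The limit set of $W$ is the whole sphere at infinity, so this half-space contains the mirror of some reflection $r\in W$.

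Then $\langle W_T,r\rangle=W_T*\langle r\rangle$. For $0<q<R$ it follows that
$$\sum_{j\ge0}\bigl(q^{\ell(r)}(W_T(q)-1)\bigr)^j\le W(q)<\infty.$$
Thus $W_T(q)<1+q^{-\ell(r)}$ stays bounded as $q\to R$. Since $W_T$ is rational, the assertion follows.

Fix $q_1>R$ such that $M:=\max_{T\subsetneq S}W_T(q_1)<\infty$. For $g\in W$, let $\ell'(g)$ be the number of mirrors of $W'$ that separate $P$ from $gP$. Put
$$H(q,s)=\sum_{g\in W}q^{\ell'(g)}s^{\ell(g)-\ell'(g)}.$$
Then $H(q,q)=W(q)$ and $H(q,1)=[W:W']\,W'(q)$. In particular $R'\le R$.

*Second, $H(q_1,s_1)<\infty$ for some $s_1>0$.* Put $T(g)=\{r\in S: grg^{-1}\in W'\}$. This is a proper subset of $S$. If $r\in T(g)$, then $gr\in W'g$, so $T(gr)=T(g)$.

Cut a reduced word for $g$ at the $j=\ell(g)-\ell'(g)$ letters at which its gallery crosses a mirror not belonging to $W'$. This writes $g=h_0r_1h_1\cdots r_jh_j$ with $r_i\in S$ and $\sum\ell(h_i)=\ell'(g)$. By the preceding paragraph, each $h_i$ lies in the proper parabolic subgroup $W_{T(h_0r_1\cdots r_i)}$, which is determined by the earlier factors. Therefore
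$$H(q_1,s)\le\sum_{j\ge0}M^{j+1}(|S|s)^j,$$
and this is finite for small $s>0$.

Now suppose $R'=R$. For $q<R$ and $0<\theta<1$, Hölder's inequality gives
$$H(q^{1-\theta}q_1^\theta,\ s_1^\theta)\le H(q,1)^{1-\theta}H(q_1,s_1)^\theta<\infty.$$
Choose $\theta$ so small that $s_1^\theta>R$. Then choose $q$ so close to $R$ that $q^{1-\theta}q_1^\theta>R$. It follows that $W(y)=H(y,y)$ converges for some $y>R$, a contradiction. So $R'<R$. $\square$

**Corollary 5.2.** $\tau(P_{13})<\tau(P'_{13})<\tau(P''_{13})$.

**Proof.** Write the component $\widetilde F_4$ of the diagram of $P_{13}$ as $p,y_1,y_2,y_3,y_4$, with label 4 on $y_2y_3$. The reflections $y_3,y_4$ generate a group of order 6. It fixes the normals of all the other facets except $y_2$. The normal of $y_2$ has three mutually orthogonal images.

Hence the six images of $P_{13}$ form $P''_{13}$. The reflection $y_3$ exchanges two of the three images of $y_2$ and fixes the third. Its mirror therefore cuts $P''_{13}$ into two copies of $P'_{13}$. The three reflection groups form a chain with indices 3 and 2, and Proposition 5.1 applies. $\square$

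## 6. The seven pyramids have growth rate less than 5/3

Call a diagram *convergent* if its growth series converges at $t=3/5$. For such a diagram and all its subdiagrams, $0<\Phi\le1$. Positivity of $\Phi$ at $t$ alone does not imply convergence, so we will prove positivity along whole intervals.

### The diagrams $E_m$, and dimensions 10 and 11

Let $E_m$ be the tree with a centre and arms of $1$, $2$ and $m-4$ nodes. Thus $E_9=\widetilde E_8$, $E_5=D_5$ and $E_4=A_4$. We also put $E_3=A_2A_1$. The *tip* of $E_m$ is the end of its third arm.

Let $e_m=\Phi(E_m)$. For $m\ge9$, formula (1) at the tip gives
$$e_m=\sum_{j=0}^{m-4}(-1)^j\alpha_je_{m-1-j}+(-1)^{m-3}\bigl(\alpha_{m-3}f_1-\alpha_{m-2}(1+f_1)+\alpha_{m-1}+\delta_{m-1}\bigr).$$
Starting from the spherical cases $m\le8$, we obtain:

| $m$ | $u^me_m$ | $m$ | $u^me_m$ | $m$ | $u^me_m$ |
|---|---|---|---|---|---|
| 3 | 3.114039 | 8 | 1.594136 | 13 | 1.473118 |
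| 4 | 2.482797 | 9 | 1.541505 | 14 | 1.469058 |
| 5 | 2.076653 | 10 | 1.510028 | 15 | 1.466623 |
| 6 | 1.829903 | 11 | 1.491181 | 16 | 1.465162 |
| 7 | 1.682255 | 12 | 1.479888 | 17 | 1.464285 |

**Lemma 6.1.** *Let $K$ be convergent, and let $v$ be a node with $\alpha_1\Phi(K-v)<\Phi(K)$. Then attaching a leaf to $v$, with any label, gives a convergent diagram $\Lambda$.*

**Proof.** By monotonicity we may take the label to be $\infty$. As functions of $q$, formula (1) then reads
$$\Phi(\Lambda)=\Phi(K)\left(1-\frac q{1+q}\cdot\frac{W_K(q)}{W_{K-v}(q)}\right).$$
The quotient $W_K/W_{K-v}$ has non-negative coefficients, so the bracket decreases on $[0,t]$. It is positive at $t$ by hypothesis. Hence $W_\Lambda$ has no pole in $[0,t]$. $\square$

Since $u\alpha_1=15/16$, the table shows that $\alpha_1e_{m-1}<e_m$ for $9\le m\le17$. The affine diagram $E_9$ is convergent. By induction, so is $E_m$ for $m\le18$.

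The diagrams of $P_{10}$ and $P_{11}$ arise by attaching a leaf to the tips of $E_{11}$ and $E_{12}$, with labels $\infty$ and 6 respectively. Both are convergent by Lemma 6.1.

### Dimensions 12, 13 and 17

For $m\in\{11,15\}$, let $c$ be the tip of $E_{m+1}$, and define three diagrams.

* $K_m$ is obtained by attaching two leaves $a,d$ to $c$ with label 3.
* $U_m$ is obtained by attaching to $c$ a leaf $a$ with label 3 and a leaf $b$ with label 4.
* $V_m$ is obtained from $K_m$ by attaching a leaf $b$ to $d$ with label 4.

Then $U_{11}$ is the diagram of $P_{12}$, and $V_{11}$ is the diagram of $P'_{13}$. Lowering the label 4 of $V_{15}$ to 3 gives the diagram of $P_{17}$. Also $K_m\preceq U_m$.

Let $\Lambda$ be $U_m$ or $V_m$. All labels at $b$ are even, so all reduced words for a given element contain $b$ equally often. Let $W_\Lambda(t,s)$ be the growth series in which $b$ has weight $s$ and the other generators have weight $t=3/5$.

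**Lemma 6.2.** *The series $W_\Lambda(t,s)$ converges at $s=3/5$ for $\Lambda=U_{11},U_{15},V_{15}$, and at $s=1$ for $\Lambda=V_{11}$.*

**Proof.** We treat $U_m$ first, where $\Lambda-b=E_{m+2}$ is convergent. The result for $U_m$ shows that $V_m-b=K_m$ is convergent. So in each case we may assume that $\Lambda-b$ is convergent.

Then $W_\Lambda(t,s)$ is a power series in $s$ with non-negative coefficients. It converges for small $s$, being dominated by $\sum_j s^jW_{\Lambda-b}(t)^{j+1}$.

Steinberg's formula, and hence (1), also holds with these weights [D, Ch. 17]. The connected spherical subdiagrams containing $b$ have type $B_k$, with $B_1=\{b\}$. Their growth polynomials are $\prod_{i=0}^{k-1}[i+1](1+st^i)$. Writing $\rho_i=st^i/(1+st^i)$, we get
$$\frac1{W_\Lambda(t,s)}=\sum_{k\ge0}(-1)^k\lambda_k\,\rho_0\cdots\rho_{k-1},\tag{5}$$
where
$$\lambda_0=\Phi(\Lambda-b),\qquad\lambda_k=\alpha_{k-1}\sum_{C\ni b,\ |C|=k}\Phi(C^\perp)\quad(k\ge1).$$
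By Pringsheim's theorem it suffices to show that the right side of (5) is positive on $[0,s_0]$, where $s_0$ is the value in the statement.

There are at most two such subdiagrams $C$ of each size, so $0\le\lambda_k\le2\alpha_{k-1}$. Also $\rho_i\le t^i$ for $0\le s\le1$. The terms with $k\ge6$ therefore sum to at least
$$-\sum_{k\ge7}2\alpha_{k-1}t^{k(k-1)/2}>-2\cdot10^{-11}.\tag{6}$$

Reading off the diagrams, the coefficients $\lambda_0,\dots,\lambda_5$ are
$$\begin{aligned}
U_m:&\quad e_{m+2},\ \ f_1e_m,\ \ \alpha_1e_{m-1},\ \ \alpha_2(e_{m-1}+e_{m-2}),\ \ \alpha_3e_{m-3},\ \ \alpha_4e_{m-4};\\
V_m:&\quad \Phi(K_m),\ \ e_{m+2},\ \ \alpha_1f_1e_m,\ \ \alpha_2e_{m-1},\ \ \alpha_3(e_{m-1}+e_{m-2}),\ \ \alpha_4e_{m-3}.
\end{aligned}$$
Inclusion–exclusion on the leaves $a,d$ in Steinberg's formula gives
$$\Phi(K_m)=2e_{m+2}-e_{m+1}+\alpha_1^2e_m+\sum_{k=3}^8(-1)^k\delta_ke_{m+2-k}+\eta.$$
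The remainder $\eta$ comes from subdiagrams $D_k$ with $k\ge9$, at most two of each size. Since $\delta_k<t^{k(k-1)}$, we have $|\eta|<10^{-15}$.

The resulting values of $u^{|\Lambda|-1}\lambda_k$ are:

| $\Lambda$ | $k=0$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $U_{11}$ | 1.47312 | 5.82493 | 8.84782 | 5.77257 | 1.06438 | 0.15784 |
| $U_{15}$ | 1.46429 | 5.72900 | 8.60776 | 5.54449 | 0.98810 | 0.13991 |
| $V_{11}$ | 1.00737 | 3.68280 | 5.46087 | 4.06277 | 1.43253 | 0.14958 |
| $V_{15}$ | 1.01144 | 3.66071 | 5.37093 | 3.95254 | 1.37593 | 0.13886 |

Multiply the sum of the terms $k\le5$ in (5) by $u^{|\Lambda|-1}\prod_{i=0}^4(1+st^i)$. The result is a polynomial $h_\Lambda(s)$ with the following coefficients.

| $\Lambda$ | $1$ | $s$ | $s^2$ | $s^3$ | $s^4$ | $s^5$ | $h_\Lambda(s_0)$ |
|---|---|---|---|---|---|---|---|
| $U_{11}$ | 1.4731 | −2.4285 | 0.4751 | 0.1429 | −0.0051 | −0.0022 | $>0.2$ |
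| $U_{15}$ | 1.4643 | −2.3529 | 0.4397 | 0.1397 | −0.0048 | −0.0021 | $>0.2$ |
| $V_{11}$ | 1.0074 | −1.3602 | 0.3635 | −0.0038 | −0.0026 | 0.0000 | $>0.003$ |
| $V_{15}$ | 1.0114 | −1.3287 | 0.3460 | −0.0026 | −0.0026 | 0.0000 | $>0.3$ |

In each row the negative coefficient of $s$ dominates the derivative on $[0,1]$, so $h_\Lambda$ is decreasing there. Moreover $\prod_{i=0}^4(1+st^i)<6$ on $[0,1]$. On $[0,s_0]$, the terms with $k\le5$ in (5) therefore sum to more than
$$\frac{h_\Lambda(s_0)}{6u^{|\Lambda|-1}}>10^{-9}.$$
Together with (6), this proves positivity. $\square$

Lemma 6.2 and monotonicity show that $P_{12}$ and $P_{17}$ have growth rate less than $5/3$.

The pyramid $P''_{13}$ is the double of $P'_{13}$ along the facet $b$. All reflections of its group are conjugate, in the group of $P'_{13}$, to generators other than $b$. Word length counts separating mirrors. So the length of an element in the group of $P''_{13}$ is at most the number of letters other than $b$ in a reduced word for it in the group of $P'_{13}$.

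The growth series of $P''_{13}$ at $t$ is thus at most $W_{V_{11}}(t,1)<\infty$. With Corollary 5.2 we obtain
$$\tau(P_{13})<\tau(P'_{13})<\tau(P''_{13})<5/3.\tag{7}$$

## 7. Proofs of the theorems

Section 6 shows that all seven pyramids have growth rate less than $5/3$. Proposition 4.1 shows that every other finite-volume Coxeter polyhedron of dimension at least 10 has growth rate greater than $5/3$. This is Theorem B.

Each of the dimensions 10, 11, 12 and 17 contains exactly one of the seven pyramids, which is therefore the unique minimiser. In dimension 13, the unique minimiser is $P_{13}$ by (7). This is Theorem A. $\square$
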